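\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\title{Non-Completely Reducible Subgroups in Good Characteristic:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an exceptional simple algebraic group in good characteristic $p$. Litterick and Thomas classified the connected simple subgroups of $G$ which are not $G$-completely reducible, by a computer-assisted study of one parabolic subgroup at a time. We give a short proof of their classification, with no machine calculation. A subgroup of type $A_1$ can fail to be $G$-completely reducible only because of a Levi factor $A_{p-1}$. We count such subgroups by counting planes in the zero fibres of the moment maps of eight small symplectic modules.
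\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $K$ of characteristic $p$. Serre \cite{Serre} calls a closed subgroup $X$ \emph{$G$-completely reducible} ($G$-cr) when every parabolic subgroup containing $X$ has a Levi factor containing $X$. For $G=GL(V)$ this says that $V$ is a semisimple $X$-module. Simple subgroups, which for us are always closed and connected, are $G$-cr when $p$ is zero or large.

Suppose that $G$ is simple of exceptional type and that $p$ is good, so that $p\ne2,3$, and $p\neq5$ if $G=E_8$. Work of Liebeck and Seitz \cite{LS96} and of Stewart \cite{Ste} shows that a non-$G$-cr simple subgroup has type $A_1$ or $G_2$, and that $G$ is then $E_6$, $E_7$ or $E_8$. Litterick and Thomas \cite{LT} found all the conjugacy classes; their corrigendum of 2023 added one entry for each of $E_6$ and $E_7$. We give a new proof of the corrected classification, which reads as follows. Table \ref{tab:main} is in Section \ref{sec:tables}.

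\begin{maintheorem}\label{thm:e6}
Let $G=E_6$, with $p$ good. Non-$G$-cr simple subgroups exist only for $p=5$. The entries for $E_6$ in Table \ref{tab:main} then represent their $\Aut(G)$-classes, each class exactly once. Every such class is a union of two $G$-classes.
\end{maintheorem}

\begin{maintheorem}\label{thm:e7}
Let $G=E_7$, with $p$ good. Non-$G$-cr simple subgroups exist only for $p=5$ and $p=7$. The entries for $(E_7,p)$ in Table \ref{tab:main} then represent their conjugacy classes, each class exactly once.
\end{maintheorem}

\begin{maintheorem}\label{thm:e8}
Let $G=E_8$, with $p$ good. Non-$G$-cr simple subgroups exist only for $p=7$. The entries for $E_8$ in Table \ref{tab:main} then represent their conjugacy classes, each class exactly once.
\end{maintheorem}

The proof in \cite{LT} follows a strategy of Stewart \cite{SteF4}. It lists the irreducible subgroups $A_1$ and $G_2$ of all Levi subgroups, and tests each for cohomology in each unipotent radical. This leaves 29 cases, in which obstructions and fusion are settled using explicit cocycles, Weyl group elements and \textsc{Magma}.

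For subgroups of type $A_1$, which account for nearly all of that work, we need no list of irreducible subgroups. We argue in three steps. Call a homomorphism $SL_2\to G$ \emph{exotic} if its differential is not that of a good $A_1$ in the sense of Seitz \cite{Sei}. First, every non-$G$-cr homomorphism has an exotic factor, and an exotic homomorphism singles out a Levi subgroup with a factor $A_{p-1}$. Deleting a node from this factor gives a nilpotent element $e$. Secondly, the reductive centraliser of $e$ acts on a symplectic space $M$, formed from the Jordan blocks of size $p-1$ of $\ad e$. The leading term of an exotic homomorphism is a plane in $M$, and Jacobson's formula shows that the moment map vanishes on it. This deals with all the obstructions. Thirdly, a convexity argument shows that a well-chosen leading term determines the conjugacy class. This deals with all the fusion. Counting the planes is linear algebra, and the resulting upper bound is attained by Table \ref{tab:main}. The third step also handles subgroups of type $G_2$.

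Several of the ideas come from earlier work. The factorisation in Lemma \ref{lem:factor} is due to Liebeck and Seitz \cite{LS03} for $G$-cr subgroups. Our comparison of a homomorphism with a good one follows the proof of that result by McNinch and Testerman \cite{MT}. The role of $A_{p-1}$ for restricted $\mathfrak{sl}_2$-subalgebras was shown by Stewart and Thomas \cite{ST}. The choice of a shortest cocharacter imitates Kempf \cite{Kem}, and quadratic obstructions are familiar from deformation theory \cite{GM}. The subgroups in Table \ref{tab:main}, and their constructions, are those of \cite{LT}, but we use no result of that paper. It also records module structures and centralisers, and draws consequences for reductive subgroups; we do not recompute this additional information.

\section{Notation}\label{sec:notation}

From now on $G$ is adjoint of type $E_6$, $E_7$ or $E_8$, and $p>0$ is good. The Killing form $\kappa$ of $\g=\Lie(G)$ is non-degenerate. We write $\hat G=\Aut(G)$ for the group of algebraic automorphisms, and conjugacy refers to $\hat G$ unless stated otherwise. A \emph{Chevalley involution} is an involution in $\hat G$ inverting a given maximal torus.

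The group $\Gamma$ is $SL_2$, except in Section \ref{sec:G2}, where it is $G_2$; Section \ref{sec:lead} applies to both. Its Frobenius kernels are $\Gamma_n$. The irreducible, Weyl and tilting modules of highest weight $a$ are $L(a)$, $W(a)$ and $T(a)$, and $[r]$ denotes a Frobenius twist.

A subgroup of the same type as $\Gamma$ is the image of a homomorphism $\ph:\Gamma\to G$ with $d\ph\ne0$, unique up to inner automorphisms of $\Gamma$. We therefore classify homomorphisms, and apply terms such as `$G$-cr' and `commuting' to them through their images. If $\ph$ and $\psi$ commute then $\ph\psi$ is their pointwise product. Homomorphisms lift to the simply connected cover of $G$, which also has Lie algebra $\g$. They thus act on the minimal modules $V_{27}$ and $V_{56}$ of $E_6$ and $E_7$. For $\Gamma=SL_2$ we identify $d\ph$ with the image in $\g^3$ of the standard basis $(\mathsf e,\mathsf h,\mathsf f)$.

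A \emph{rational cocharacter} $\lambda$ is a rational multiple of a cocharacter, and $V(\lambda;i)$ is its $i$-weight space on a module $V$. We use the invariant norm in which coroots have squared length $2$. The \emph{cocharacter of} $\ph:SL_2\to G$ is its restriction $\tau$ to the diagonal torus, and its \emph{(Dynkin) index} is $\ind\ph=|\tau|^2/2$. This is a positive integer unless $\ph$ is trivial. Commuting homomorphisms have orthogonal cocharacters, so
\[ \ind(\ph\psi)=\ind\ph+\ind\psi,\qquad \ind\ph^{[1]}=p^2\ind\ph. \]
The sum of the squares of the weights is $2\ind\ph$ on the natural module of a subsystem subgroup $A_n$ containing the image. For $D_n$ it is $4\ind\ph$, and on $V_{56}$ it is $24\ind\ph$.

\section{Preliminary Results}

\subsection{Results from the literature}

\begin{lemma}\label{lem:known}
The following hold for every exceptional group $G$ in good characteristic.
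\begin{enumerate}
\item[(i)] \textup{\cite[Theorem 1]{LS96}, \cite[Theorem 1]{Ste}.} If $X$ is a non-$G$-cr simple subgroup, then $G$ has type $E_n$ and $p\in\{5,7\}$. Either $X=A_1$, or $X=G_2$, $p=7$ and $n\ge7$.
\item[(ii)] \textup{\cite[Theorem 3.26]{BMR05}.} For subgroups of a subsystem subgroup $H$, being $G$-cr is equivalent to being $H$-cr.
\item[(iii)] \textup{\cite[Theorem 1.3]{BMR08}.} A product of commuting connected $G$-cr subgroups is $G$-cr.
\item[(iv)] \textup{\cite[Theorem 1]{McN07}.} Let $X$ be $G$-cr. Then a basis of $\Lie(X)$, regarded as a tuple, has a closed $G$-orbit. If $\Lie(X)\subseteq\Lie(P)$ with $P$ parabolic, then $\Lie(X)\subseteq\Lie(L)$ for some Levi factor $L$ of $P$.
\end{enumerate}
\end{lemma}

A homomorphism $\eps:SL_2\to G$ is \emph{good} (or optimal) if its cocharacter is associated to the nilpotent element $d\eps(\mathsf e)$, in the sense of \cite[\S5]{Jan04}. We allow $\eps$ to be trivial. The \emph{label} of $\eps$ is the Bala--Carter label of $d\eps(\mathsf e)$.

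\begin{lemma}[{\cite[\S5]{Jan04}, \cite[Theorem 1.1]{Sei}, \cite[\S8]{McN05}}]\label{lem:good}
Let $e\in\g$ satisfy $e^{[p]}=0$. Each maximal torus of $N_G(Ke)$ has a cocharacter $\tau_0$ associated to $e$, and there is a unique good $\eps$ with cocharacter $\tau_0$ and $d\eps(\mathsf e)=e$. Moreover:
\begin{enumerate}
\item[(i)] $\eps$ is $G$-cr, and $\g$ is a tilting module for $\eps$ with weights at most $2p-2$;
\item[(ii)] the orbit of $e$ is separable, and $\g_e=\ker\ad e$ has non-negative $\tau_0$-weights;
\item[(iii)] $C_G(\eps)=C_G(e)\cap C_G(\tau_0)$ is reductive, with Lie algebra $\g_e(\tau_0;0)$.
\end{enumerate}
\end{lemma}

We also use some standard facts about $\Gamma=SL_2$ \cite{AJL,Jan03}. We have $T(a)=L(a)$ for $a<p$, and $T(a)$ is $\Gamma_1$-projective for $a\ge p-1$. Projective modules are \emph{free}, by which we mean that all Jordan blocks of $\mathsf e$ have size $p$. For $a<p$, the group $H^1(\Gamma_1,L(a))$ is zero unless $a=p-2$, when it is $L(1)^{[1]}$. Its weight $-p$ is represented by the cocycle which sends $\mathsf e$ to a lowest weight vector and kills $\mathsf h$ and $\mathsf f$. Finally, the irreducible modules with $H^1(\Gamma,-)\ne0$ are the twists of $L(p-2)\otimes L(1)^{[1]}$, and they have dimension $2p-2$.

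\subsection{Lifts and leading terms}\label{sec:lead}

Fix $\rho:\Gamma\to G$ and put $D=C_{\hat G}(\rho)$. Let $\lambda$ be a rational cocharacter of $D$, and choose a maximal torus of $G$ containing it. For $i>0$ let $Q_{\lambda,i}$ be generated by the root subgroups of $\lambda$-weight at least $i$. These groups filter the unipotent radical of the parabolic subgroup defined by $\lambda$, and the successive quotients are the $C_G(\lambda)$-modules $\g(\lambda;i)$ \cite{ABS}.

A \emph{$\lambda$-lift} of $\rho$ is a homomorphism $x\mapsto c(x)\rho(x)$ with $c(\Gamma)\subseteq Q_{\lambda,1}$. The map $c$ induces a cocycle $\Gamma\to\g(\lambda;1)$, whose class is the \emph{leading term} of the lift. Every $\ph$ is a lift of a $G$-cr homomorphism $\rho$, called a \emph{semisimplification} of $\ph$. Indeed, take a parabolic subgroup minimal subject to containing $\ph(\Gamma)$, and project to a Levi factor $L$. The projection is \emph{$L$-irreducible}, meaning that it lies in no proper parabolic subgroup of $L$, and so it is $G$-cr \cite[Corollary 3.5]{BMR05}.

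Let $\pi:H^1(\Gamma,\g)\to\cH$ be a map of finite-dimensional $D$-modules which is injective on $H^1(\Gamma,\g(\lambda;i))$ for all $\lambda$ and all $i>0$. We view leading terms as elements of $\cH$. Call a non-zero $\nu\in\cH$ \emph{extreme} if some rational cocharacter of $D$ has weight $1$ on $\nu$ and no larger weight on $\cH$.

\begin{proposition}\label{prop:lifts}
Suppose that every non-zero leading term is extreme. Then the number of conjugacy classes of lifts of $\rho$, other than the class of $\rho$, is at most the number of $D$-orbits of non-zero leading terms.
\end{proposition}

\begin{proof}
Let $m(\lambda)$ be the maximum of $1$ and the weights of $\lambda$ on $\cH$. On the rational cocharacters of a torus, $m$ is convex and piecewise linear.

Let $\ph$ be a lift not conjugate to $\rho$. Call $\lambda$ \emph{admissible} if some conjugate of $\ph$ is a $\lambda$-lift. If $\lambda$ is admissible, so is any $\lambda'$ with $Q_{\lambda',1}\supseteq Q_{\lambda,1}$. Hence the admissible $\lambda$ in a maximal torus of $D$ form a finite union of closed rational polyhedra. As maximal tori are conjugate, there is an admissible $\lambda$ which minimises $m(\lambda)$ and, subject to this, minimises $|\lambda|$. Take $\ph$ to be a $\lambda$-lift, with leading term $\nu$. We claim:
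\begin{itemize}
\item[$(*)$] If $\mu$ is a rational cocharacter of $D$ commuting with $\lambda$, and $\nu\in\cH(\mu;1)$, then $(1-t)\lambda+t\mu$ is admissible for all small rational $t>0$.
\end{itemize}
The components of the leading cocycle of $\mu$-weight other than $1$ are coboundaries, so conjugation by $Q_{\lambda,1}$ removes them. Then $c$ involves only roots $\alpha$ for which either $\langle\alpha,\lambda\rangle>1$ or $\langle\alpha,\lambda\rangle=\langle\alpha,\mu\rangle=1$. This proves $(*)$.

If $\nu=0$, then $(*)$ with $\mu=0$ forces $\lambda=0$, and so $\ph=\rho$. Thus $\nu\neq0$. Let $S$ be a maximal torus of the stabiliser of $K\nu$ in $D$, chosen to contain $\lambda$. Consider the convex polyhedron of rational cocharacters $\mu$ of $S$ with $\nu\in\cH(\mu;1)$ and $m(\mu)=1$. It is non-empty, because $\nu$ is extreme and the maximal tori of the stabiliser are conjugate. Let $\mu$ be its unique shortest point. If $\lambda\ne\mu$, then moving $\lambda$ towards $\mu$ either decreases $m$, or keeps $m=1$ and decreases the length. By $(*)$ and minimality, therefore, $\lambda=\mu$.

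Suppose that a second lift $\ph'$ yields in this way a leading term in the orbit of $\nu$. Conjugating by $D$, we may assume that it yields the same line $K\nu$ and the same $S$, hence the same $\lambda$. Conjugating by the image of $\lambda$, we may assume that its leading term is $\nu$. After a conjugation in $Q_{\lambda,1}$ the two leading cocycles agree. Now if $\ph$ and $\ph'$ agree modulo $Q_{\lambda,i}$ with $i>1$, they differ on the next layer by a cocycle with values in $\g(\lambda;i)$. Since $m(\lambda)=1$ this is a coboundary, and can be conjugated away. By induction $\ph$ and $\ph'$ are conjugate.
\end{proof}

\section{Exotic Homomorphisms}

Recall that $\ph:SL_2\to G$ is \emph{exotic} if there is no good $\eps$ with $d\ph=d\eps$.

\subsection{The differential}

\begin{lemma}\label{lem:exotic}
Let $\ph$ be exotic. Then $p\in\{5,7\}$, and $d\ph(\mathsf e)$ is regular in a Levi subalgebra of type $A_{p-1}$, $A_{p-1}A_1$ or $A_{p-1}A_2$. The $G$-orbit of $d\ph$ is not closed, so $\ph$ is non-$G$-cr. The closure of this orbit contains the differential of a good homomorphism, whose label is obtained by deleting one node from the factor $A_{p-1}$.
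\end{lemma}

\begin{proof}
Let $d\ph=(e,h,f)$ and let $\tau$ be the cocharacter of $\ph$. Apply Lemma \ref{lem:good} to a maximal torus of $N_G(Ke)$ containing $\tau$. This gives $\tau_0$ and $\eps$, with $d\eps=(e,h_0,f_0)$, say. Let $S$ be the identity component of the centraliser of $e$ in this torus. Then $S$ is a maximal torus of $C_G(e)$, so $e$ is distinguished in the Levi subgroup $L=C_G(S)$. Also $\eps(\Gamma)\le L'$, and $\sigma=\tau-\tau_0$ is a cocharacter of $S$. Hence $z=h-h_0=d\sigma(1)$ is central in $\Lie(L)$.

Decompose $f$ under $\tau_0$ and $S$. Since $[e,f]=h$ has weight zero, we get $f=f'+b$, where $f'\in\Lie(L')$ has $\tau_0$-weight $-2$ and $b\in\g_e$. As $b$ has $\tau$-weight $-2$ and non-negative $\tau_0$-weights, its $\sigma$-weights are negative. Thus $(e,h,f')$ lies in the closure of the orbit of $d\ph$.

Suppose that $z=0$. Then $\sigma=p\tau_1$ for a cocharacter $\tau_1$ of $S$. Also $f'=f_0$, because their difference lies in $\g_e$ and has negative weight. By Lemma \ref{lem:good}(i) we have $b=b_1+b_2$, where $b_j$ has $(\tau_0,\tau_1)$-weight $(jp-2,-j)$. Both $f$ and $f_0$ are $G$-conjugate to $e$. Applying $\tau_1$, we see that the whole curve $f_0+tb_1+t^2b_2$ lies in the orbit of $f_0$. By separability, $b_1=[v,f_0]$ for some $v$ of weight $(p,-1)$. Now $[v,h_0]=0$, so
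\[ 0=[e,b_1]=[[e,v],f_0]. \]
As $\ad f_0$ is injective on positive weights, $[e,v]=0$. Let $u$ be the product of the root elements corresponding to the components of $v$. It centralises $\tau$, and it fixes $e$ because no $\tau_0$-weight exceeds $2p-2$. Conjugating $\ph$ by $u^{-1}$, we may assume that $b_1=0$. The line $f_0+tb_2$ then lies in the orbit of $f_0$, so $b_2\in[\g(\tau_0;2p),f_0]=0$. Thus $d\ph=d\eps$, contrary to hypothesis.

So $z=[e,f'-f_0]$ is a non-zero central element of $\Lie(L')$. As $p\ge5$, this forces $L'$ to have a factor $SL_p$, whose Lie algebra contains $z$. The Dynkin diagram of $G$ now gives the stated possibilities for $p$ and $L$, and $e$ is regular in $L$.

The triple $(e,h,f')$ agrees with $d\eps$ on the other factor of $L'$, if there is one. It makes the natural module of $SL_p$ into a restricted baby Verma module for $\mathfrak{sl}_2$. This is not the Steinberg module, since $z\neq0$. It therefore has two composition factors, of dimensions $d$ and $p-d$, say. Degenerating to their direct sum gives the differential of a good homomorphism, with $A_{d-1}+A_{p-d-1}$ in place of $A_{p-1}$. The label has changed, so the orbit of $d\ph$ is not closed. By Lemma \ref{lem:known}(iv), $\ph$ is non-$G$-cr.
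\end{proof}

\begin{lemma}\label{lem:factor}
Let $\ph:SL_2\to G$ be a homomorphism.
\begin{enumerate}
\item[(i)] If $\ph$ is not exotic, then $\ph=\eps\psi^{[1]}$ for a unique commuting pair $\eps,\psi$ with $\eps$ good.
\item[(ii)] If $\ph$ is non-$G$-cr, then $\ph=\eta\theta^{[s]}$, where $\theta$ is exotic and commutes with $\eta$, and $\eta=1$ if $s=0$. Moreover $C_{\hat G}(\ph)$ centralises $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d\ph=d\eps=(e,h,f)$ with $\eps$ good. By Lemma \ref{lem:good}, $\g_e\cap\g_f$ has weight zero, so $C_G(d\eps)^\circ=C_G(\eps)^\circ$. The map $x\mapsto\eps(x)^{-1}\ph(x)$ takes values in this group. It is thus a homomorphism with zero differential, and has the form $\psi^{[1]}$. If $\psi\ne1$ then $\ph$ has a weight at least $2p$ on $\Lie C_G(\eps)$, so $\ph$ is not good. Hence a good homomorphism is determined by its differential, and uniqueness follows.

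(ii) Apply (i) repeatedly. The index decreases, so the process stops. By uniqueness, anything centralising a homomorphism centralises its factors. We therefore obtain the assertion, unless $\ph=\eps_0\eps_1^{[1]}\cdots\eps_k^{[k]}$ with commuting good $\eps_i$.

In that case let $P$ be a parabolic subgroup containing $\ph(\Gamma)$. By Lemma \ref{lem:known}(iv), $d\eps_0=d\ph$ lies in the Lie algebra of a Levi factor $L$ of $P$. Then $Z(L)^\circ$ centralises $d\eps_0$, hence $\eps_0$, and so $\eps_0(\Gamma)\le P$. By induction $P$ contains every $\eps_i(\Gamma)$. Their product is $G$-cr by Lemma \ref{lem:known}(iii), so it lies in a Levi factor of $P$. Thus $\ph$ is $G$-cr, a contradiction.
\end{proof}

\subsection{A symplectic module}\label{sec:M}

Fix a good $\eps$ with one of the labels produced by Lemma \ref{lem:exotic}; these are listed in Table \ref{tab:M}. Put $e=d\eps(\mathsf e)$, $C=C_{\hat G}(\eps)$ and $\fc=\Lie(C)$. Writing $e$ also for $\ad e$, define
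\[ M=\ker e^{p-1}/(\ker e^{p-2}+\im e),\qquad \omega(a,b)=\kappa(a,e^{p-2}b). \]
Then $M$ is a $C$-module and $\omega$ is an invariant symplectic form on it. A basis of $M$ is given by lowest weight vectors of the summands $L(p-2)$ of the tilting module $\g$.

The $\mathsf e$-fixed vectors of weight $p-2$ in $\g$ come from the summands $L(p-2)$ and $T(p)$, and those of weight $p$ come from $T(p)$ alone. So the character of $M$ is that of $\g_e(\tau_0;p-2)$ minus that of $\g_e(\tau_0;p)$. The groups $C^\circ$ and their modules $\g_e(\tau_0;j)$ are tabulated by Lawther and Testerman \cite[Chapter 11]{LawT}. Apart from one label for which $C^\circ$ is a torus, only two shapes occur, up to isogeny:
\begin{enumerate}
\item[(I)] $C^\circ=C_V$ is $GL_2$, $GL_3$, $GL_4$ or $GSp_4$, and $M=V\oplus V^*$ with $V$ the natural module.
\item[(II)] $C^\circ=SL_2\times C_V$ and $M=K^2\otimes V$. Here $C_V$ is $SO_3$, $SO_4$, $G_2$ or $\mathrm{Spin}_7$, and $V$ is its irreducible orthogonal module of dimension $3$, $4$, $7$ or $8$.
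\end{enumerate}

\begin{table}[ht]
\centering
\caption{The labels of $\eps$ and the groups $C_V$. Primed classes meet $E_6$.}\label{tab:M}
\medskip
\small
\begin{tabular}{ll|ll|ll|ll}
\hline
\multicolumn{2}{c|}{$E_6$, $p=5$}&\multicolumn{2}{c|}{$E_7$, $p=5$}&\multicolumn{2}{c|}{$E_7$, $p=7$}&\multicolumn{2}{c}{$E_8$, $p=7$}\\ \hline
$A_3$&$GSp_4$&$A_3$&$\mathrm{Spin}_7$&$A_5'$&$SO_3$&$A_5$&$G_2$\\
$A_2{+}A_1$&$GL_3$&$A_2{+}A_1$&$GL_4$&$A_4{+}A_1$&(torus)&$A_4{+}A_1$&$GL_3$\\
$A_3{+}A_1$&$GL_2$&$(A_3{+}A_1)'$&$SO_4$&$A_3{+}A_2$&$GL_2$&$A_3{+}A_2$&$GSp_4$\\
$A_2{+}2A_1$&$GL_2$&$A_2{+}2A_1$&$SO_4$&&&$A_5{+}A_1$&$SO_3$\\
&&$A_3{+}A_2$&$GL_2$&&&$A_4{+}2A_1$&$GL_2$\\
&&$2A_2{+}A_1$&$SO_3$&&&$A_3{+}A_2{+}A_1$&$SO_3$\\ \hline
\end{tabular}
\end{table}

These characters can also be checked by hand. Write $\eps=\eps_1\eps_2$, where $\eps_1$ corresponds to the first term $A_k$ of the label and $\eps_2$ maps into $C_1=C_G(\eps_1)^\circ$. Ignoring $L(0)\otimes\Lie(C_1)$ and $\Gamma_1$-projective summands, the usual subsystem decompositions give the following action of $\eps_1(\Gamma)C_1$ on $\g$. Bold numbers are dimensions of $C_1$-modules.
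\[
\begin{array}{llll}
\eps_1&(G,p)&C_1&\g\\ \hline
A_2&(E_6,5),\ (E_7,5)&A_2A_2,\ A_5&L(2)\otimes(\mathbf1+J+J^*),\quad J=\mathbf3\otimes\mathbf3,\ \mathbf{15}\\
A_3&(E_6,5),\ (E_7,5)&B_2T_1,\ A_1B_3&L(3)\otimes J,\quad J=\mathbf4+\mathbf4^*,\ \mathbf2\otimes\mathbf8\\
A_3&(E_8,7)&B_5&L(2)+L(3)\otimes\mathbf{32}+L(4)\otimes\mathbf{11}\\
A_4&(E_8,7)&A_4&L(2)\otimes(\mathbf1+\mathbf5+\mathbf5^*)+L(4)\otimes(\mathbf{10}+\mathbf{10}^*)\\
A_5&(E_8,7)&A_1G_2&L(5)\otimes\mathbf2\otimes\mathbf7
\end{array}
\]
For $a,b\le p-2$, the module $L(a)\otimes L(b)$ has one summand $L(p-2)$ if $a+b=p-2$, and none otherwise. For example, take $A_3+A_2$ in $E_8$. Then $\eps_2$ acts on $\mathbf{11}$ as $L(2)^2+L(0)^5$ and on $\mathbf{32}$ as $(L(2)+L(0))\otimes(\mathbf4+\mathbf4^*)$, so $M=\mathbf4+\mathbf4^*$. The cases $(E_7,7)$ follow from $(E_8,7)$ by taking fixed points of $C_{E_8}(E_7)=A_1$.

We need two observations about $C$.
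\begin{enumerate}
\item[(a)] \emph{In shape \textup{(I)}, some element of $C$ exchanges $V$ and $V^*$.} Indeed, $\eps$ is principal in a Levi subgroup $L$, and $Z(L)^\circ$ is a maximal torus of $C$. A Chevalley involution normalising $L$ sends $\eps$ to an $L'$-conjugate. So some element of $C$ inverts $Z(L)^\circ$, and hence inverts $Z(C^\circ)^\circ$.
\item[(b)] \emph{If $\Gamma$ maps into a parabolic subgroup $P$ of $C^\circ$, then $H^1(\Gamma,-)$ vanishes on the layers of $R_u(P)$; thus $\Gamma$ maps into a Levi factor of $P$.} Indeed, the simple factors of $C^\circ$ have type $A_1$, $A_2$, $A_3$, $B_2$, $B_3$ or $G_2$. So the composition factors of $P$ on $\Lie R_u(P)$ have dimension at most $6<2p-2$.
\end{enumerate}

\subsection{The obstruction}

Call $a\in M$ \emph{null} if $\omega(xa,a)=0$ for all $x\in\fc$; that is, if the moment map vanishes at $a$. A \emph{null pair} $(\psi,N)$ consists of a homomorphism $\psi:\Gamma\to C^\circ$ and a $\psi$-submodule $N\cong L(1)$ of $M$, all of whose vectors are null.

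Let $\rho=\eps\psi^{[1]}$, where $\psi:\Gamma\to C^\circ$. By Lemma \ref{lem:factor}(i), its centraliser is $D=C_C(\psi)$. Put $\cH=\Hom_\Gamma(L(1),M)$, with $\Gamma$ acting on $M$ through $\psi$.

\begin{lemma}\label{lem:null}
There is a map $\pi:H^1(\Gamma,\g)\to\cH$ as in Section \ref{sec:lead}, such that $(\psi,\im\nu)$ is a null pair for every non-zero leading term $\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:good} we have $\g^{\Gamma_1}=\fc$, and $H^1(\Gamma_1,\g)$ is a sum of copies of $L(1)^{[1]}$ for $\eps$. Evaluating cocycles at $\mathsf e$ gives a $C$-map $H^1(\Gamma_1,\g)\to M$, which is zero in weight $p$ and bijective in weight $-p$. Hence $H^1(\Gamma_1,\g)\cong L(1)^{[1]}\otimes M$ as a module for $\Gamma\times C$. The inflation--restriction sequence for $\rho$ now reads
\[ 0\to H^1(\Gamma/\Gamma_1,\fc)\to H^1(\Gamma,\g)\xrightarrow{\ \pi\ }(L(1)\otimes M)^\Gamma=\cH. \]
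By observation (b), $\pi$ is injective on each $H^1(\Gamma,\g(\lambda;i))$ with $i>0$.

Let $\ph$ be a $\lambda$-lift with leading term $\nu\ne0$. Then $d\ph(\mathsf e)=e+u$, where $u$ has $\lambda$-weights at least $1$. The component $a$ of $u$ of weight $1$ represents a non-zero vector of $\im\nu$. Jacobson's formula gives
\[ 0=(e+u)^{[p]}=u^{[p]}+s_1+\dots+s_{p-1}, \]
where $ks_k$ is the coefficient of $t^{k-1}$ in $\ad(tu+e)^{p-1}(u)$. Only $s_1$ and $s_2$ contribute in $\lambda$-weight $2$, and modulo $[e,\g]$ their contribution is $\frac12[a,e^{p-2}a]$. Since $\fc$ is orthogonal to $[e,\g]$, for all $x\in\fc$ we have
\[ 0=\kappa(x,[a,e^{p-2}a])=\kappa([x,a],e^{p-2}a)=\omega(xa,a). \]
So $a$ is null. The lemma follows, since $\psi(\Gamma)$ is transitive on the non-zero vectors of $\im\nu$.
\end{proof}

\subsection{Counting null pairs}

\begin{lemma}\label{lem:pairs}
For each null pair $(\psi,N)$, some rational cocharacter of $C_C(\psi)$ has weight $1$ on $N$ and no larger weight on $M$. Moreover, there are null pairs $(\psi_j,N_j)$, and subgroups $R_j\le C^\circ$ commuting with $\psi_j$, such that every null pair is $C$-conjugate to some $(\psi_j\chi,N_j)$ with $\chi:\Gamma\to R_j$. The groups $R_j$ are as follows.
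\[
\begin{array}{c|c|c|c|c|c|c}
C_V&GL_2,\ GL_3,\ SO_3&GL_4&GSp_4&SO_4&G_2&\mathrm{Spin}_7\\ \hline
R_j&1&A_1&1,\ A_1&1,\ 1,\ 1&A_1,\ 1,\ 1&A_2,\ A_1,\ A_1
\end{array}
\]
If $C^\circ$ is a torus there are no null pairs.
\end{lemma}

\begin{proof}
The last sentence is clear. We use observation (b) throughout to move $\psi$ into Levi factors.

\emph{Shape} (I). The form $\omega$ pairs $V$ with $V^*$, and $\fc v=V$ for all non-zero $v\in V$. So the null vectors are those of $V\cup V^*$. By observation (a) we may take $N\subseteq V$, and the centre of $C^\circ$ supplies the cocharacter. For $GL_k$ the plane $N$ is unique up to conjugacy, and $\psi$ maps into $SL(N)\times SL_{k-2}$. For $GSp_4$, either $N$ is Lagrangian and $\psi$ maps onto $SL(N)$, or $N$ is non-degenerate and $\psi$ maps into $Sp(N)\times Sp(N^\perp)$. This gives the stated groups $R_j$.

\emph{Shape} (II). Here $\omega$ is the tensor product of the forms on $K^2$ and $V$. Let $w_1\otimes v_1+w_2\otimes v_2$ be null, where $w_1,w_2$ is a basis of $K^2$ and $v_1\ne0$. The condition for $\mathfrak{sl}_2$ says that $\langle v_1,v_2\rangle$ is totally singular. The condition for $\Lie(C_V)$ says that $v_2$ is orthogonal to $\Lie(C_V)v_1$. In all four cases the non-zero singular vectors form the highest weight orbit of $C_V$, and $\Lie(C_V)v_1=v_1^\perp$. Hence $v_2\in Kv_1$. So the null vectors are the tensors $w\otimes v$ with $v$ singular. It follows that $N=K^2\otimes v$, or $N=w\otimes N_V$ for a totally singular plane $N_V$.

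Suppose that $N=K^2\otimes v$. Then $\psi$ projects isomorphically to the factor $SL_2$. Its projection to $C_V$ lies in a Levi factor of the stabiliser of $Kv$, whose centre supplies the cocharacter. The derived group of this Levi factor is $1$, $1$, $A_1$ or $A_2$ for $C_V=SO_3$, $SO_4$, $G_2$ or $\mathrm{Spin}_7$. This is the first group $R_j$ in each list.

Suppose that $N=w\otimes N_V$, so that $C_V\neq SO_3$. Since $\psi$ stabilises $Kw$, it projects trivially to the factor $SL_2$, and this factor supplies the cocharacter.

If $C_V$ is $SO_4$ or $G_2$, then $\psi$ maps into a group $SO_4$ whose natural module $K^2\otimes K^2$ contains $N_V$. For $G_2$ this group is the centraliser of the involution $\psi(-1)$. As $N_V\cong L(1)$, the map $\psi$ is trivial on one factor of $SO_4$ and an isomorphism on the other. The first of these factors permutes the possible $N_V$ transitively. We obtain two pairs, with $R_j=1$.

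If $C_V=\mathrm{Spin}_7$, apply triality to view $N_V$ as a totally singular plane in $V_7\perp Ku$, where $V_7$ is the natural module and $u$ is fixed. By Witt's theorem there are two orbits. A plane inside $V_7$ has a parabolic stabiliser, with Levi factor $A_1A_1T_1$. Any other plane is $\langle v,u+u'\rangle$, where $v,u'\in V_7$ are orthogonal and $u'$ is non-singular. Its stabiliser is the unipotent radical of the stabiliser of $Kv$, extended by $A_1A_1T_1$. In both cases we may conjugate $\psi$ into $A_1A_1$ while preserving $N$. Just one of these two factors acts non-trivially on $N$, and $\psi$ projects isomorphically to it. We take $R_j$ to be the other.
\end{proof}

\begin{proposition}\label{prop:count}
Every exotic homomorphism has index at least $p^2$. For $n\ge1$, the number of classes of exotic homomorphisms of index less than $p^{2n+2}$ is at most
\[ 5+n,\quad 12+5n,\quad 2,\quad 9+2n\qquad\text{for}\quad (G,p)=(E_6,5),\ (E_7,5),\ (E_7,7),\ (E_8,7) \]
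respectively. For other $(G,p)$ there are none.
\end{proposition}

\begin{proof}
Let $\theta$ be exotic, with semisimplification $\rho$; the two have the same index. By Lemma \ref{lem:known}(iv), $d\rho$ lies in the unique closed orbit in the closure of the orbit of $d\theta$. By Lemmas \ref{lem:exotic} and \ref{lem:factor}(i) we may thus take $\rho=\eps\psi^{[1]}$, with $\eps$ as in Table \ref{tab:M}. In particular $\theta$ is not conjugate to $\rho$.

By Lemmas \ref{lem:null} and \ref{lem:pairs}, every non-zero leading term is extreme. It is determined by its image up to a scalar, hence up to the action of $D$. So Proposition \ref{prop:lifts} bounds the number of classes of $\theta$ of a given index by the number of $C$-classes of null pairs $(\psi,N)$ for which $\eps\psi^{[1]}$ has that index, summed over the labels. In a null pair $\psi\ne1$, so $\ind\theta\ge p^2$.

Up to conjugacy, a non-trivial $\chi:\Gamma\to R_j$ is given by $L(1)^{[r]}$ if $R_j=A_1$, and by $L(1)^{[r]}\oplus L(0)$ or $L(2)^{[r]}$ if $R_j=A_2$. The index of $\eps(\psi_j\chi)^{[1]}$ is then at least $p^{2r+2}$, so we need $r<n$. Thus $R_j=1$, $A_1$, $A_2$ contributes at most $1$, $1+n$, $1+2n$ classes respectively. Summing down the columns of Table \ref{tab:M} gives the result.
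\end{proof}

\section{Proof of Theorems \ref{thm:e6}--\ref{thm:e8}: Subgroups of Type $A_1$}\label{sec:A1}

In this section an \emph{entry} is one of the homomorphisms $SL_2\to G$ in Table \ref{tab:main}.

\subsection{Exhibiting the subgroups}\label{sec:exist}

For even $k$ with $p<k\le2p-2$, the $2p$-dimensional module $T(k)$ is a self-dual summand, of multiplicity one, of the orthogonal module $L(p-1)\otimes L(k-p+1)$. So it is orthogonal, and defines a map to $D_p$. None of the modules $W(k)$ and $T(k)$ in the table is semisimple. The resulting subgroups of $A_k$ and $D_p$ are therefore not completely reducible in those groups \cite[\S3.2]{Serre}. Two further constructions are needed.

\emph{The map $\theta_*$ to $E_6$, $p=5$.} Let $QL$ be a parabolic subgroup with $L'=D_5$, and map $\Gamma$ to $L'$ via $(L(2)\otimes L(2)^{[1]})\oplus L(0)$. The radical $Q$ is a half-spin module, on which $\Gamma$ acts as $(L(3)\otimes L(1)^{[1]})\oplus(L(1)\otimes L(3)^{[1]})$. A non-zero class in $H^1(\Gamma,Q)$ defines a lift $\theta_*$ which lies in no Levi factor of $QL$.

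\emph{The map $\theta$ to $A_1G_2<E_7$ via $(L(1),L(6))$, $p=7$.} The maximal subgroup $A_1G_2$ has composition factors $(3,10)$ and $(1,01)$ on $V_{56}$, and a factor $(2,20)$ on $\Lie(E_7)$ \cite[Tables 10.1, 10.2]{LS04}. So $\theta$ has index $63$, largest weight $11$ on $V_{56}$, and a weight $14$ on $\Lie(E_7)$. The $G_2$-module $10$ restricts to $L(6)$, and $01$ is a summand of $10\otimes10$, so $V_{56}$ is free. Suppose that $\theta=\eps\psi^{[1]}$ with $\eps$ good. Then $\psi\ne1$, because $14>2p-2$. A non-zero positive weight space of $\psi$ on $V_{56}$ is a free $\eps$-module, so it has an $\eps$-weight at least $6$. This gives $\theta$ a weight at least $13$, which is false. Hence $\theta$ is exotic, and so is non-$E_7$-cr.

Complete reducibility in a semisimple group passes to the projections onto its simple factors. By Lemma \ref{lem:known}(ii), therefore, every entry is non-$G$-cr.

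The entries without twists have index at most $182<p^4$. By Lemma \ref{lem:factor}(ii) and the first assertion of Proposition \ref{prop:count}, they are exotic. An entry with $s=0<r$ has the same differential as one of these. So \emph{all entries with $s=0$ are exotic}; here we count those with no parameters as having $s=0$.

\subsection{The entries are not conjugate}\label{sec:distinct}

The indices in Table \ref{tab:main} separate the entries, apart from the following coincidences.

In $E_7$, an entry involving $A_5$ has the same index as its analogue involving $A_5'$. Also, when $(r,s)=(1,0)$, those in $A_1A_5$ and $A_1A_5'$ share the index $60$ with $T(8)$. The numbers of odd weights on $V_{56}$ for the entries in $A_5$, $A_5'$, $A_1A_5$, $A_1A_5'$ and for $T(8)$ are $56$, $24$, $32$, $0$ and $0$. In $E_8$, the entry in $A_7$ has odd weights on $\g$, and that in $A_7'$ has none. This leaves two pairs.

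The first is $T(8)$ and $(L(1)^{[1]},W(5))$, both inside $E_6$. The former lies in $D_5$, so it has a trivial summand on $V_{27}$. For the latter, $V_{27}$ is $(L(1)^{[1]}\otimes W(5))\oplus\bigwedge^2W(5)^*$ up to duality. The first term has no non-zero $\Gamma_1$-fixed vector and the second is free, so there is no trivial summand. This separates the two in $E_6$. It also does so in $E_7$, since $V_{56}=V_{27}\oplus V_{27}^*\oplus K^2$.

The second pair, of index $112$ in $E_8$, is $T(10)$ and $(L(1)^{[1]},L(1),L(6))$. The former lies in a Levi subgroup $D_7T_1$, so it has a trivial summand on $\g$. For the latter,
\[ \g=L(2)^{[1]}\oplus(L(1)^{[1]}\otimes V_{56})\oplus\Lie(E_7). \]
Here $V_{56}$ is free, and so is the summand $\Lie(E_7)$ of $V_{56}\otimes V_{56}$. Again there is no trivial summand.

\subsection{The list is complete}

Let $n\ge1$. The entries with $s=0$ and $r\le n$ are exotic and pairwise non-conjugate, of index at most $182+4p^{2n}<p^{2n+2}$. In the four cases of Proposition \ref{prop:count} they number
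\[ 4+(n+1),\qquad 7+5(n+1),\qquad 2,\qquad 7+2(n+1). \]
These numbers equal the upper bounds. Hence every exotic homomorphism is conjugate to an entry with $s=0$.

Now let $\ph$ be non-$G$-cr and not exotic, with $d\ph\ne0$. By Lemma \ref{lem:factor}(ii) we have $\ph=\eta\theta^{[s]}$ with $\theta$ exotic, $s>0$ and $d\eta\ne0$. Choose $n\ge2$ so that $p^n$ exceeds all weights on $\g$ of $\theta$ and of the untwisted entries. The homomorphism $\eta^{[n]}\theta$ is exotic, so after conjugating we may assume that it is an entry with $s=0$. Its index is at least $p^{2n}>182+4p^{2n-2}$. Therefore
\[ \eta^{[n]}\theta=\chi^{[r]}\theta_0,\qquad r\ge n, \]
where $\chi$ and $\theta_0$ are the two untwisted factors in some line of the table.

In particular $\theta$ and $\theta_0$ agree on $\Gamma_n$. The divided powers $\mathsf e^{(k)}$ and $\mathsf f^{(k)}$ with $k\ge p^n$ act as zero on $\g$ for both. Hence $\theta=\theta_0$. Since $d\eta\neq0$, it follows that $r=n$ and $\eta=\chi$. So $\ph=\chi\theta_0^{[s]}$ is an entry.

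\subsection{The classes in $E_6$ split}

Suppose that an element of $\hat G\setminus G$ centralises a non-$G$-cr homomorphism to $E_6$. Then it centralises the exotic factor $\theta$, so $V_{27}$ is self-dual for $\theta$. Use the notation of the proof of Lemma \ref{lem:exotic} for $\theta$, and let $z$ act as the scalar $\zeta\ne0$ on the natural module $U$ of $SL_5$. Up to duality,
\[ V_{27}=(K^2\otimes U)\oplus K^2\oplus\textstyle\bigwedge^3U\oplus\bigwedge^4U. \]
Counting Jordan blocks, $z$ has trace $(2\cdot1+2\cdot3+4)\zeta=12\zeta$ on $\ker e$, and trace $-12\zeta$ on the kernel of $e$ in the dual. The two traces of $h_0$ agree, since $V_{27}$ is self-dual for $\eps$. So those of $h=h_0+z$ differ, a contradiction. Hence each $\hat G$-class is a union of two $G$-classes.

\section{Proof of Theorems \ref{thm:e7} and \ref{thm:e8}: Subgroups of Type $G_2$}\label{sec:G2}

By Lemma \ref{lem:known}(i), it remains to treat $\Gamma=G_2$, with $p=7$ and $G=E_7$ or $E_8$. We denote irreducible modules by their highest weights. By \cite{Lub}, those of dimension at most $14$ are twists of the tilting modules $00$, $10$ and $01$. The module $W(20)$ has factors $20$ and $00$. The module $W(11)$ has factors $11$ and $20$, of dimensions $38$ and $26$. So $H^1(\Gamma,20)=K$ and $H^1(\Gamma,11)=0$.

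Let $\ph$ be non-$G$-cr with $d\ph\ne0$, and let $\rho$ be an $L$-irreducible semisimplification. Then $d\rho\neq0$, since $\Lie(G_2)$ is simple, and $Z(L)^\circ$ is a maximal torus of $D$. As $\rho$ projects non-trivially to each simple factor of $L$, the group $L'$ is simple. If $L'$ is classical, its natural module is irreducible in type $A$, and is a sum of inequivalent non-degenerate irreducibles in type $D$. By \cite[Theorems 2, 3]{Tho}, $E_7$ has no irreducible subgroup $G_2$ when $p=7$, and $E_6$ has a single class, which lies in $F_4$. This gives three cases. In each we apply Proposition \ref{prop:lifts} with $\cH=H^1(\Gamma,\g)$.

\emph{Case 1: $L'=A_6$ via $10$, or $D_4$ via $10+00$, or $D_7$ via $10+10^{[r]}$ with $r>0$.} The module $\g/\Lie(L)$ is a sum of twists of exterior powers of $10$, which are tilting, and of copies of $10\otimes10^{[r]}$, which is not linked to $00$. So every leading term is zero, and $\ph$ does not exist.

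\emph{Case 2: $L'=E_6$.} We have $\g=\Lie(F_4)\oplus\Lie(R)\oplus(V_{26}\otimes V)$. Here $R=C_G(F_4)^\circ$ is $A_1$ or $G_2$, and $V$ is its orthogonal module of dimension $3$ or $7$. The factors of $\Gamma$ on $\Lie(F_4)$ are $01$ and $11$, and $V_{26}=20$ \cite[Tables 10.1, 10.2]{LS04}. So $D^\circ=R$ and $\cH=V$. A leading term has non-zero weight, and is therefore a singular vector. The non-zero singular vectors are extreme and form one orbit, so there is at most one class.

This class exists. An $E_6$-parabolic subgroup of $E_7$ has abelian unipotent radical $20\oplus00$, and a non-zero cohomology class defines a non-$E_7$-cr lift $\gamma_*$. It is non-$E_8$-cr by Lemma \ref{lem:known}(ii).

\emph{Case 3: $G=E_8$ and $L'=D_7$ via $01$.} The two $L$-classes of $\rho$ are exchanged by a Chevalley involution. The two half-spin modules are dual to each other. Their weights are the sums $\frac12\sum_{\alpha>0}\pm\alpha$, so each has the character of $W(11)$.

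A regular nilpotent element of $\Lie(G_2)$ acts freely on $01$, as in Section \ref{sec:exist}, so it is regular in a Levi subgroup $A_6$ of $D_7$. On a half-spin module $\bigwedge^{\mathrm{even}}K^7$ it therefore has nine Jordan blocks of size $7$ and one of size $1$. Every direct summand thus has dimension congruent to $0$ or $1$ modulo $7$, which excludes $11\oplus20$. So the half-spin modules are $W(11)$ and $W(11)^*$.

Now $H^1(\Gamma,W(11)^*)=H^1(\Gamma,01)=0$ and $\dim H^1(\Gamma,W(11))\le1$. Hence $Z(L)^\circ$ has at most one non-zero weight on $\cH$, with multiplicity one. Again there is at most one class.

Finally, let $X$ be the untwisted diagonal subgroup of $G_2G_2<G_2F_4<E_8$. It lies in a proper parabolic subgroup by \cite[Lemma 7.13]{Tho}. By the decomposition in Case 2 it fixes no non-zero vector of $\g$, so it lies in no proper Levi subgroup. Thus $X$ is non-$G$-cr and is not conjugate into $E_7$. It therefore represents the class in Case 3. This completes the proof of Theorems \ref{thm:e6}--\ref{thm:e8}. \qed

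\section{Table for Theorems \ref{thm:e6}--\ref{thm:e8}}\label{sec:tables}

Each line of Table \ref{tab:main} gives an overgroup of $X$ and the action of $X$ on the natural modules of its factors. The twists satisfy $r,s\ge0$ and $rs=0$, and $q=p^2$. The maps $\theta_*$ and $\gamma_*$ are defined in Sections \ref{sec:exist} and \ref{sec:G2}.

The overgroups not involving $G_2$ are subsystem subgroups. In $E_7$, the groups $A_5'$ and $A_1A_5'$ lie in $E_6$, while $A_5$ is the other class, with centraliser $A_2$. In $E_8$, the group $A_7$ is the derived group of a Levi subgroup and $A_7'$ lies in $E_7$. Twisting an embedding by a graph automorphism of $A_k$ or $D_p$ does not change its $\hat G$-class, since a Chevalley involution has the same effect.

\begin{table}[htbp]
\centering
\caption{The non-$G$-cr simple subgroups $X$ in good characteristic.}\label{tab:main}
\medskip
\begin{tabular}{llllll}
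\hline
$G$&$p$&$X$&Overgroup&Embedding&Index\\ \hline
$E_6$&$5$&$A_1$&$A_5$&$W(5)$&$35$\\
&&&$D_5$&$T(6)$&$30$\\
&&&$D_5$&$T(8)$&$60$\\
&&&$E_6$&$\theta_*$&$156$\\
&&&$A_1A_5$&$(L(1)^{[r]},W(5)^{[s]})$&$q^r+35q^s$\\ \hline
$E_7$&$5$&$A_1$&$A_5$&$W(5)$&$35$\\
&&&$A_5'$&$W(5)$&$35$\\
&&&$A_6$&$W(6)$&$56$\\
&&&$A_7$&$W(7)$&$84$\\
&&&$D_5$&$T(6)$&$30$\\
&&&$D_5$&$T(8)$&$60$\\
&&&$E_6$&$\theta_*$&$156$\\
&&&$A_1A_5$&$(L(1)^{[r]},W(5)^{[s]})$&$q^r+35q^s$\\
&&&$A_1A_5'$&$(L(1)^{[r]},W(5)^{[s]})$&$q^r+35q^s$\\
&&&$A_2A_5$&$(L(2)^{[r]},W(5)^{[s]})$&$4q^r+35q^s$\\
&&&$A_1D_5$&$(L(1)^{[r]},T(6)^{[s]})$&$q^r+30q^s$\\
&&&$A_1D_5$&$(L(1)^{[r]},T(8)^{[s]})$&$q^r+60q^s$\\ \hline
$E_7$&$7$&$A_1$&$A_7$&$W(7)$&$84$\\
&&&$A_1G_2$&$(L(1),L(6))$&$63$\\
&&$G_2$&$E_7$&$\gamma_*$&\\ \hline
$E_8$&$7$&$A_1$&$A_7$&$W(7)$&$84$\\
&&&$A_7'$&$W(7)$&$84$\\
&&&$A_8$&$W(8)$&$120$\\
&&&$D_7$&$T(8)$&$70$\\
&&&$D_7$&$T(10)$&$112$\\
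&&&$D_7$&$T(12)$&$182$\\
&&&$A_1G_2<E_7$&$(L(1),L(6))$&$63$\\
&&&$A_1A_7'$&$(L(1)^{[r]},W(7)^{[s]})$&$q^r+84q^s$\\
&&&$A_1A_1G_2<A_1E_7$&$(L(1)^{[r]},L(1)^{[s]},L(6)^{[s]})$&$q^r+63q^s$\\
&&$G_2$&$E_7$&$\gamma_*$&\\
&&&$G_2G_2<G_2F_4$&$(10,10)$&\\ \hline
\end{tabular}
\end{table}

\clearpage
\end{document}
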